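\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\ti}{\tilde}

\title{A short proof of the Franks--Handel theorem\\ on area preserving group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franks and Handel showed that an almost simple group containing the integer Heisenberg group can act on a closed oriented surface by area preserving diffeomorphisms only through a finite quotient. We give a short proof, valid for $C^1$ actions and in every genus. It compares the symplectic actions of fixed points by finite dimensional methods. Normal forms, periodic point theorems, transverse foliations and Floer homology are not needed.
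\end{abstract}

\section{Introduction and notation}

The subject of this paper is the two-dimensional case of Zimmer's program \cite{Z}, which predicts that a higher rank lattice has only finite volume preserving actions on closed manifolds of small dimension. Franks and Handel \cite{FH1} confirmed this on surfaces for the finite index subgroups of $SL(n,\Z)$, $n\ge 3$, using only two algebraic properties of these groups. Our purpose is to give a simpler proof of their theorem.

\begin{defn}
A group is \emph{almost simple} if all of its infinite normal subgroups have finite index.
\end{defn}

The groups just mentioned are almost simple by a theorem of Margulis \cite{Mar}. They also contain the three-dimensional integer Heisenberg group. This group has generators $g,h$ whose commutator $f=[g,h]=g^{-1}h^{-1}gh$ is central and of infinite order. Whenever $g$ and $h$ commute with $f=[g,h]$ we have
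\begin{equation}\label{heis}
[g^j,h^k]=f^{jk}\qquad (j,k\in\Z).
\end{equation}

Throughout, $S$ is a closed connected oriented surface with a smooth area form $\omega$, and $\Diff_\omega(S)$ is the group of $C^1$ diffeomorphisms preserving $\omega$. We write $\D$ for the subgroup of elements isotopic to the identity and $\D'$ for the commutator subgroup of $\D$. Both are normal in $\Diff_\omega(S)$.

\begin{thm}[Franks--Handel]\label{main}
Let $\G$ be an almost simple group that has a subgroup isomorphic to the three-dimensional integer Heisenberg group. Then every homomorphism $\phi\colon\G\to\Diff_\omega(S)$ has finite image.
\end{thm}

We begin with a reduction, the first half of which is taken from \cite{FH1}. Let $g,h,f\in\G$ be as above. Nilpotent subgroups of the mapping class group of $S$ are virtually abelian \cite{BLM}, so by \eqref{heis} the normal subgroup $\phi^{-1}(\D)$ contains a nontrivial power of $f$. It therefore has finite index and contains nontrivial powers of $g$ and $h$. By \eqref{heis} again, the normal subgroup $\phi^{-1}(\D')$ is infinite, and so it too has finite index. After replacing $g$ and $h$ by powers, we may assume that $\phi(g),\phi(h)\in\D'$.

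The original proof continues with two deep theorems from \cite{FH2}: a Thurston normal form relative to an arbitrary fixed point set, and the existence of periodic points of arbitrarily high period. The later proof in \cite{FH3}, which handles general distortion elements and measures, also builds on \cite{FH2}. The work closest to ours is that of Polterovich \cite{P}, whose strategy we follow. He took from Floer theory \cite{Sch} two fixed points with different actions, and bounded the difference of the actions in terms of word length. His method excludes the sphere. On the torus it shows that the word length of an $n$th power is at least of order $\sqrt n$, which \eqref{heis} does not contradict. Wang \cite{W} treats positive genus by means of Le Calvez's transverse foliations. There are now much broader theorems for lattices \cite{BFH} and, in higher regularity, for groups with property (T) \cite{LM}, but their hypotheses differ from those of Theorem~\ref{main}.

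Our proof has two steps. In Section~\ref{sec:action} we show that an element of $\D'$ whose fixed points all have the same action is the identity. This is known, and we include a direct proof. In Section~\ref{sec:proof} we show that a suitable power of $\phi(f)$ has this property. The new ingredients are Lemma~\ref{sphere} for the sphere and Lemma~\ref{torus} for the torus.

Apart from \cite{BLM}, we use the Brouwer fixed point theorem, the Borsuk--Ulam theorem, the Birkhoff ergodic theorem, the existence of invariant measures for nilpotent groups, and two standard facts about area forms.
\begin{itemize}
\item (Moser \cite{Mo}) Area forms with the same total area are diffeomorphic, and every smooth element of $\D$ is joined to $\id$ by a smooth isotopy in $\D$.
\item (Zehnder \cite{Ze}) Smooth elements are $C^1$-dense in $\Diff_\omega(S)$. This is not needed for smooth actions.
\end{itemize}
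In particular we may assume, after rescaling, that $\omega$ is the area form of a metric of curvature $1$, $0$ or $-1$.

\section{Action and generating functions}\label{sec:action}

Suppose first that $S\neq S^2$. Let $\ti S$ be the universal cover, $\Gamma$ the group of covering translations and $\lambda$ a primitive of $\omega$ on $\ti S$. Denote by $\overline{xy}$ the geodesic segment from $x$ to $y$, and define a 1-form on $\ti S\times\ti S$ by
\[
\beta=\lambda_y-\lambda_x-d\int_{\overline{xy}}\lambda .
\]
Parametrize $\overline{xy}$ by arc length as $c\colon[-r,r]\to\ti S$. A variation of $(x,y)$ determines a Jacobi field $J$ along $c$, and by Stokes' formula the value of $\beta$ on this variation is $\int_{-r}^r j(s)\,ds$, where $j=\omega(\dot c,J)$. Since $j''=0$ in the flat case and $j''=j$ in the hyperbolic case, the integral is $2r\,j(0)$ or $2\sinh(r)\,j(0)$ respectively. Send $(x,y)$ to the covector $2r\,\omega(\dot c(0),\cdot)$, respectively $2\sinh(r)\,\omega(\dot c(0),\cdot)$, at the midpoint $c(0)$. This is the well known midpoint map (see \cite{RO}). It identifies
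\[
(\ti S\times\ti S)/\Gamma = T^*S,
\]
taking $\beta$ to the canonical form $p\,dq$ and the diagonal to the zero section.

Let $\ti\D$ be the group of those lifts of elements of $\D$ that commute with $\Gamma$. For $g\in\ti\D$ there is a $C^1$ function $A_g$ with $dA_g=g^*\lambda-\lambda$. The \emph{action} of $g$ is the function
\[
a_g(x)=A_g(x)-\int_{\overline{x\,g(x)}}\lambda ,
\]
defined up to a constant. Its differential is the pullback of $\beta$ by $x\mapsto(x,g(x))$, and so descends to $S$. The class of $da_g$ in $H^1(S,\R)$ is the \emph{flux} of $g$. Since $A_{gh}=A_g\circ h+A_h+\const$, we have
\begin{equation}\label{cocycle}
a_{g_k\cdots g_1}(x)=\sum_{j=1}^k a_{g_j}(x_{j-1})+\Area(x_0,\dots,x_k)+\const .
\end{equation}
Here $x_0=x$, $x_j=g_j(x_{j-1})$, and $\Area$ is the integral of $\lambda$ around the closed geodesic polygon with the given vertices.

The area term is $\Gamma$-invariant, so flux is a homomorphism. On the torus the mean displacement $\int_S(g-\id)\,\omega$ is also a homomorphism. Both vanish on the commutator subgroup $\ti\D'$ of $\ti\D$. This subgroup contains no nontrivial covering translation: on the torus because of the mean displacement, and otherwise because $\Gamma$ has trivial center. Thus each $g\in\D'$ has a unique lift $\ti g\in\ti\D'$, and $g\mapsto\ti g$ is a homomorphism. We write $a_g$ for $a_{\ti g}$, which is a function on $S$, and $\Fix_0(g)$ for the projection of $\Fix(\ti g)$ to $S$. We say that $g$ has \emph{constant action} if $a_g$ takes at most one value on $\Fix_0(g)$.

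Now suppose that $S=S^2=\C P^1$. Let $\langle\ ,\ \rangle$ be the real inner product on $\C^2$ and put $\alpha=\langle iz,dz\rangle$. On the unit sphere $S^3$ this is a connection form for the Hopf fibration, with curvature a constant multiple of $\omega$. Each $g\in\D$ lifts to a $C^1$ bundle automorphism $\hat g$ that preserves $\alpha$, unique up to multiplication by a unit scalar. Indeed, in local trivializations $\alpha=dt+\lambda$ and $\hat g(x,t)=(g(x),t+b(x))$ with $db=\lambda-g^*\lambda$, and the local solutions can be patched because $S^2$ is simply connected. If $g$ is $C^1$-close to $\id$ then so is some $\hat g$. We extend $\hat g$ to $\C^2$ so that it commutes with all scalars; it still preserves $\alpha$. On the line over a fixed point $p$ of $g$, the map $\hat g$ is multiplication by a scalar $e^{ia_g(p)}$. We say that $g$ has \emph{constant action} if this scalar does not depend on $p$.

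\begin{thm}\label{constant}
If $F\in\D'$ has constant action then $F=\id$.
\end{thm}

For smooth $F$ this is due to Schwarz \cite{Sch} in positive genus, and on the sphere it belongs to the theory of Fortune, Givental and Th\'eret \cite{Fo,Gi,Th}. See \cite{V} for Euclidean space. The proofs below adapt their ideas, together with Chaperon's broken trajectories \cite{Ch} and the bounded gradient lines of \cite{CZ,Ho}.

Write $F$ as a product of commutators of elements of $\D$. Replace each of these elements by a smooth approximation, and join the approximation to $\id$ by a smooth isotopy in $\D$. Forming the same product of commutators at each time gives a smooth isotopy $F_t$ in $\D'$ such that
\begin{equation}\label{approx}
F_0=\id,\qquad F=F_1\circ e,
\end{equation}
where $e\in\D'$ is as $C^1$-close to $\id$ as we wish. If $S\ne S^2$, then $\ti F_t$ varies smoothly and $\ti e$ is close to $\id$.

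The next lemma is a case of the theorem of Laudenbach and Sikorav \cite{LS,Si}. The proof is the standard one, as in \cite{Br}.

\begin{lemma}\label{gf}
Suppose that $S\ne S^2$ and $F\in\D'$. There are a Euclidean space $E=E^+\oplus E^-$ and a $C^2$ function $W$ on $S\times E$ such that:
\begin{description}
\item[(1)] $W(q,\xi)-|\xi^+|^2+|\xi^-|^2$ is bounded and has bounded gradient;
\item[(2)] if $(q,\xi)$ is a critical point of $W$, then $q\in\Fix_0(F)$ and $W(q,\xi)=a_F(q)$.
\end{description}
\end{lemma}

\begin{proof}
The flux of $\ti F_t$ is identically zero, and its derivative in $t$ is the class of $\omega(X_t,\cdot)$, where $X_t$ is the velocity field. So $F_t$ is a Hamiltonian isotopy, and hence so is the isotopy $(x,y)\mapsto(x,\ti F_t(y))$ of $T^*S$. The latter carries the graph of $\ti e$ to the graph $L$ of $\ti F$. We cut off its Hamiltonian $K_t$ to have compact support without changing this fact. The graph of $\ti e$ is $C^1$-close to the zero section and $\beta$ is exact on it, so it is the graph of $d\psi$ for a $C^2$ function $\psi$ on $S$.

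Embed $S$ in $\R^d$ and extend $\psi$ to a $C^2$ function with compact support. Let $\pi$ be the retraction of a tubular neighborhood onto $S$, and let $\chi$ be a cutoff function supported in this neighborhood and equal to $1$ near $S$. Let $\kappa(q,p)$ be the restriction of the covector $p\in\R^d$ to $T_{\pi(q)}S$. The Hamiltonian $\chi(q)K_t(\kappa(q,p))$ on $\R^{2d}$ has a complete flow, since $\dot q=O(1)$ and $\dot p=O(1+|p|)$. For $q\in S$ the vector $\dot q$ is tangent to $S$, so the flow preserves $S\times\R^d$ and its complement. On $S\times\R^d$ it covers the flow of $K_t$, because there $\kappa$ is a submersion that pulls $p\,dq$ back to $p\,dq$. Thus the trajectories that start on the graph of $d\psi$ and end over $S$ are parametrized, through $\kappa$, by $L$. Since $p$ is uniformly bounded on all trajectories starting on this graph, a cutoff in $p$ makes the Hamiltonian compactly supported without changing them.

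Write the time one map as $\sigma_m\cdots\sigma_1$, where each $\sigma_j$ is symplectic, compactly supported and $C^1$-close to $\id$. If $\sigma_j(q,p)=(Q,P)$, then $(Q,p)$ are global coordinates, and the compactly supported closed form $(P-p)\,dQ+(q-Q)\,dp$ is the differential of a function $h_j(Q,p)$. For $q_m\in S$ and $q_0,p_0,\dots,q_{m-1},p_{m-1}\in\R^d$ put
\[
W=\psi(q_0)+\sum_{j=1}^m\big(p_{j-1}\cdot(q_j-q_{j-1})+h_j(q_j,p_{j-1})\big).
\]
Take $q=q_m$, and let $\xi$ consist of the vectors $p_{j-1}$ and $q_j-q_{j-1}$. Then (1) holds after a linear change of $\xi$.

Define $p_m=p_{m-1}+\partial_Qh_m(q_m,p_{m-1})$. The equation $\partial_\xi W=0$ says that $p_0=d\psi(q_0)$ and that $(q_j,p_j)=\sigma_j(q_{j-1},p_{j-1})$ for $1\le j\le m$. Its solutions are therefore parametrized by $L$, and along them $dW=p_m\,dq_m$. So $W$ and $a_F$ are both primitives of $\beta$ on the connected manifold $L$, and we may add a constant to make them agree. The critical points of $W$ are the solutions corresponding to points of $L$ on the zero section. This proves (2).
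\end{proof}

\begin{proof}[Proof of Theorem~\ref{constant} for $S\neq S^2$]
Normalize $a_F$ to vanish on $\Fix_0(F)$, and suppose that there is a point $q\notin\Fix_0(F)$. Let $\varphi_t$ be the flow of $-\nabla W/(1+|\nabla W|)$. It has speed at most $1$, and it decreases $W$ at the rate $\rho=|\nabla W|^2/(1+|\nabla W|)$. By (1), $\rho\to\infty$ as $|\xi|\to\infty$. So $\rho$ has a positive lower bound on each closed set that contains no critical point.

For $T>0$, send $\xi\in E$ to the sum of the $E^+$-component of $\varphi_{-T}(q,\xi)$ and the $E^-$-component of $\varphi_T(q,\xi)$. This map moves points by at most $2T$, so by the Brouwer fixed point theorem it has a zero $\xi$. By (1), along the trajectory of $(q,\xi)$ we have $W\le C$ at time $-T$ and $W\ge-C$ at time $T$, with $C$ independent of $T$.

By (2), there are no critical points over some closed $\epsilon$-ball about $q$. Hence $W$ drops by at least some $\delta>0$, independent of $T>\epsilon$, during each of $[-\epsilon,0]$ and $[0,\epsilon]$. According to the sign of $W(q,\xi)$, the trajectory lies in $\{|W|\ge\delta\}$ throughout $[-T,-\epsilon]$ or throughout $[\epsilon,T]$. By (2) this set contains no critical point, so $\rho\ge\delta'>0$ on it. Then $(T-\epsilon)\delta'\le 2C$ for all large $T$, which is absurd.
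\end{proof}

\begin{proof}[Proof of Theorem~\ref{constant} for $S=S^2$]
By \eqref{approx}, some lift of $F$ is a product $\hat F=\sigma_m\cdots\sigma_1$ of lifts for which $\sigma_j-\id$ has Lipschitz constant less than $1$. The change of variable $w=(z+\sigma_j(z))/2$ is bi-Lipschitz. Put $u=\sigma_j(z)-z$. The equation $\sigma_j^*\alpha=\alpha$ reads $\langle iw,du\rangle+\langle iu,dw\rangle=0$, and it follows that $f_j(w)=-\frac12\langle iu,w\rangle$ satisfies $u=i\nabla f_j(w)$. Thus $f_j$ is even and homogeneous of degree two, has Lipschitz gradient, and
\begin{equation}\label{mid}
z'=\sigma_j(z)\quad\Longleftrightarrow\quad z'-z=i\nabla f_j\big(\tfrac12(z+z')\big).
\end{equation}
Choose $n>2m$ with $m+n$ odd. For $m<j\le m+n$ and a real parameter $\tau$, put $f_j(w)=\tau|w|^2$. Then \eqref{mid} holds with $\sigma_j$ equal to multiplication by $e^{2i\arctan\tau}$.

For $\mathbf z=(z_j)\in(\C^2)^{m+n}$, with indices taken mod $m+n$, put $w_j=(z_{j-1}+z_j)/2$. The $w_j$ are linear coordinates because $m+n$ is odd. Define
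\[
W_\tau(\mathbf z)=\sum_j\Big(f_j(w_j)+\tfrac12\langle iz_j,z_{j-1}\rangle\Big).
\]
The gradient of $W_\tau$ with respect to $z_j$ is $(r_j+r_{j+1})/2$, where $r_j=\nabla f_j(w_j)+i(z_j-z_{j-1})$. At a critical point all $r_j$ vanish, again because $m+n$ is odd, and so $z_j=\sigma_j(z_{j-1})$ for all $j$. Hence a nonzero critical point satisfies
\[
z_0\ne0,\qquad \hat F(z_0)=e^{-2ni\arctan\tau}z_0 .
\]
Call $\tau$ \emph{exceptional} if $W_\tau$ has a nonzero critical point. As $F$ has constant action, at most $n$ values of $\tau$ are exceptional.

Now restrict $W_\tau$ to the unit sphere $\Sigma$ of $(\C^2)^{m+n}$. By homogeneity, a critical point of the restriction at level $0$ is a critical point of $W_\tau$. Let $\gamma(\tau)$ be the least $k\ge 0$ for which there is an odd continuous map $\Sigma\to\C^k$ with no zero in $\{W_\tau\le0\}$; this is a version of Krasnoselskii's genus. The subspace $V=\{w_1=\dots=w_m=0\}$ has complex dimension $2n$, and on it $W_\tau$ is a fixed quadratic form plus $\tau\sum|w_j|^2$. For $\tau\ll0$ this is negative definite, so $\gamma(\tau)\ge2n$ by the Borsuk--Ulam theorem. For $\tau\gg0$ it is positive definite, so the map $(w_1,\dots,w_m)$ shows that $\gamma(\tau)\le2m$.

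Suppose that $F\ne\id$, and let $\hat x\in\C^2$ span a line that is not fixed by $F$. We claim that $\gamma$ is constant near each nonexceptional $\tau_0$, and that its values near an exceptional $\tau_0$ differ by at most one. This gives $2n\le 2m+n$, contrary to the choice of $n$.

To prove the claim, let $\varphi$ be the time one map of the negative gradient flow of $W_{\tau_0}$ on $\Sigma$. It is odd. Let $\zeta(\mathbf z)=\det(z_0,\hat x)\in\C$ if $\tau_0$ is exceptional, and let $\zeta$ be the zero map to $\C^0$ otherwise. There is $\eta>0$ such that
\[
W_{\tau_0}(\mathbf z)\le\eta\ \text{ and }\ \zeta(\mathbf z)=0\quad\Longrightarrow\quad W_{\tau_0}(\varphi(\mathbf z))\le-\eta .
\]
Otherwise compactness would give a critical point at level $0$ with $\zeta=0$. Then $\tau_0$ would be exceptional and the line spanned by $\hat x$ would be fixed. For $\tau$ and $\tau'$ close to $\tau_0$ we have
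\[
\{W_{\tau_0}\le-\eta\}\subset\{W_\tau\le0\},\qquad \{W_{\tau'}\le0\}\subset\{W_{\tau_0}\le\eta\}.
\]
So if an odd map $\theta\colon\Sigma\to\C^k$ has no zero in $\{W_\tau\le0\}$, then the odd map $(\theta\circ\varphi,\zeta)$ has none in $\{W_{\tau'}\le0\}$. The claim follows.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

\begin{prop}\label{commutator}
Suppose that $G,H\in\D'$ commute with $F=[G,H]$. If $S\ne S^2$ then $F=\id$, and if $S=S^2$ then $F^4=\id$.
\end{prop}

By Theorem~\ref{constant}, we need only check that $F$, or $F^4$, has constant action. We first prove one lemma for the sphere and two for the torus. The function $\ell_g$ in the first of these is a linking number of pairs of points, related to those in \cite{GG,W}.

\begin{lemma}\label{sphere}
Suppose that $S=S^2$ and that $G,H\in\D$ commute with $F=[G,H]$. If $F$ has at least three fixed points then it has constant action.
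\end{lemma}

\begin{proof}
The space $Y$ of ordered pairs of distinct points of $S^2$ deformation retracts to the antipodal pairs, so it is simply connected. For $g\in\D$, let $\ell_g\colon Y\to\R$ be a continuous branch of
\[
\arg\frac{\det(\hat g(\hat x),\hat g(\hat y))}{\det(\hat x,\hat y)},
\]
where $\hat x,\hat y\in\C^2$ are any vectors spanning the lines $x,y$. The function $\ell_g$ is determined by $g$ up to a constant, and
\begin{equation}\label{link}
\ell_{gh}(x,y)=\ell_g(h(x),h(y))+\ell_h(x,y)+\const .
\end{equation}
Near a point of the diagonal, in affine coordinates, the quotient of determinants has the form $c(x)c(y)\,(g(x)-g(y))/(x-y)$, with $c$ continuous and nonzero. Since $g$ is a $C^1$ diffeomorphism, the quotient extends to a continuous nonzero function on the compact manifold obtained from $Y$ by attaching the directions of approach to the diagonal. This manifold is also simply connected, so $\ell_g$ is bounded.

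By \eqref{link} the oscillation $\osc\ell_g=\sup\ell_g-\inf\ell_g$ is subadditive in $g$. As $F^{n^2}=[G^n,H^n]$, we get $\osc\ell_{F^{n^2}}=O(n)$. For distinct fixed points $p,q,r$ of $F$, \eqref{link} now gives
\[
n^2\big(\ell_F(p,r)-\ell_F(q,r)\big)=\ell_{F^{n^2}}(p,r)-\ell_{F^{n^2}}(q,r)=O(n),
\]
so $\ell_F(p,r)=\ell_F(q,r)$. Modulo $2\pi$ the two sides are $a_F(p)+a_F(r)$ and $a_F(q)+a_F(r)$. Hence $e^{ia_F(p)}=e^{ia_F(q)}$.
\end{proof}

For the next two lemmas let $S=\R^2/\Gamma$, let $F,G,H$ be as in Proposition~\ref{commutator}, and let $N$ be the group that they generate. An \emph{invariant measure} is an $N$-invariant Borel probability measure on $S$. For $g\in N$ the displacement $D_g=\ti g-\id$ is a continuous function on $S$, and $D_{gh}=D_g\circ h+D_h$. Writing $F^k=[G^n,H^n]F^j$ with $k=n^2+j$ and $0\le j\le 2n$, we find a constant $C$ such that
\begin{equation}\label{sqrt}
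\sup|D_{F^{\pm k}}|\le C\sqrt k\qquad(k\ge0).
\end{equation}
By the ergodic theorem, the rotation vectors
\[
u(x)=\lim_{k\to\pm\infty}D_{G^k}(x)/k,\qquad v(x)=\lim_{k\to\pm\infty}D_{H^k}(x)/k
\]
exist almost everywhere for every invariant measure. They are bounded, and clearly $u\circ G=u$. The relation $G^kH=F^kHG^k$ and \eqref{sqrt} give $D_{G^k}\circ H=D_{G^k}+O(\sqrt{|k|})$, so $u\circ H=u$. In the same way, $v$ is $N$-invariant.

\begin{lemma}\label{parallelogram}
Fix an integer $M\ge1$ and an invariant measure $\mu$. Let $P_n(x)$ be the polygonal path through the successive images of a lift $\ti x$ of $x$ under the letters of the word $G^{-Mn}H^{-n}G^{Mn}H^n$, each edge being traversed in time $1/n$. The uniform distance from $(P_n(x)-\ti x)/n$ to the parallelogram that starts at $0$ and has successive sides $v(x)$, $Mu(x)$, $-v(x)$, $-Mu(x)$ tends to zero in $\mu$-measure.
\end{lemma}

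\begin{proof}
The functions
\[
\epsilon_n(x)=\frac1n\max_{|k|\le Mn}\big(|D_{G^k}(x)-ku(x)|+|D_{H^k}(x)-kv(x)|\big)
\]
tend to zero almost everywhere, and hence in measure. Since $u$ and $v$ are invariant, the distance in question is at most the sum of the values of $\epsilon_n$ at the points where the four sides of $P_n(x)$ begin. Each of these points is the image of $x$ under a map that preserves $\mu$.
\end{proof}

\begin{lemma}\label{torus}
For every invariant measure $\mu$ we have $\int\omega(u,v)\,d\mu=0$.
\end{lemma}

\begin{proof}
Let $\nu$ be normalized area. We claim that for $\mu\times\nu$-almost every $(x,y)$ the vectors $u'=u(x)-u(y)$ and $v'=v(x)-v(y)$ are linearly dependent.

For almost every pair and every $M$, the rescaled paths of Lemma~\ref{parallelogram} converge at both $x$ and $y$ along some sequence of values of $n$. Suppose that $u'$ and $v'$ are independent for such a pair. Choose $M$ so large that $c=(Mu'+v')/2$ satisfies $|c|>2C\sqrt M$, and let $n$ run through the corresponding sequence. Choose lifts $x_n,y_n$ of $x,y$ with $x_n-y_n=-nc+O(1)$.

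Fix isotopies of $\R^2$, commuting with $\Gamma$, from $\id$ to $\ti G^{\pm1}$ and $\ti H^{\pm1}$. Concatenating them along the word of Lemma~\ref{parallelogram} gives an isotopy $g_t$ from $\id$ to $g=\ti F^{Mn^2}$. For $z\ne z'$ let $\theta_n(z,z')$ be the total change in the argument of $g_t(z)-g_t(z')$. The paths $(g_t(x_n)-g_t(y_n))/n$ converge to a nondegenerate parallelogram centered at the origin, so $\theta_n(x_n,y_n)\to\pm2\pi$.

On the other hand, consider the connected set of pairs with $|z-z'|>2Cn\sqrt M$. On this set the vectors $z-z'$ and $g(z)-g(z')$ make an acute angle by \eqref{sqrt}, so the continuous function $\theta_n$ omits the values $\pm\pi/2$. It tends to zero as $|z-z'|\to\infty$. Hence $|\theta_n|<\pi/2$ on the whole set, which contains $(x_n,y_n)$ for large $n$. This contradiction proves the claim.

The lifts $\ti G$ and $\ti H$ have mean displacement zero, so $\int u\,d\nu=\int v\,d\nu=0$. Integrating the equation $\omega(u',v')=0$ therefore gives
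\[
\int\omega(u,v)\,d\mu+\int\omega(u,v)\,d\nu=0 .
\]
The special case $\mu=\nu$ shows that the second integral is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{commutator}]
Suppose first that $S=S^2$, and recall that $F^4=[G^2,H^2]$. If $F^4$ has at least three fixed points, it has constant action by Lemma~\ref{sphere}. Otherwise $G$ and $H$ permute its at most two fixed points, so $G^2$ and $H^2$ fix them. The commutator of lifts of $G^2$ and $H^2$ is then a lift of $F^4$ that is the identity on the lines over these points. Again $F^4$ has constant action. By Theorem~\ref{constant}, $F^4=\id$.

Now suppose that $S\ne S^2$. For $p\in\Fix_0(F)$, let $P_n(p)$ be the closed geodesic polygon traced by a lift of $p$ under the $4n$ letters of $[G^n,H^n]$. Applying \eqref{cocycle} to both sides of $F^{n^2}=[G^n,H^n]$ gives constants $c_n$ such that
\begin{equation}\label{area}
n^2a_F(p)=c_n+\Area P_n(p)+O(n),
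\end{equation}
uniformly for $p\in\Fix_0(F)$. If $S$ is hyperbolic, then $|\Area P_n(p)|\le4n\pi$, since a geodesic triangle has area less than $\pi$. So $a_F(p)=\lim c_n/n^2$ does not depend on $p$. This is Polterovich's argument.

There remains the torus. The set $\Fix_0(F)$ is $N$-invariant. Applying \eqref{cocycle} to $FG=GF$ at a point of this set, where both polygons are degenerate, shows that $a_F\circ G-a_F$ is constant on $\Fix_0(F)$. The constant is zero because $a_F$ is bounded. The same holds for $H$. Thus each nonempty level set of $a_F$ in $\Fix_0(F)$ is compact and $N$-invariant, and it carries an invariant measure $\mu$ because $N$ is nilpotent.

The rescaled polygons $P_n(p)/n$ have uniformly bounded length, and for closed curves of bounded length the enclosed area is continuous under uniform convergence. By Lemma~\ref{parallelogram} with $M=1$, the uniformly bounded functions $n^{-2}\Area P_n(p)$ converge in $\mu$-measure to $\omega(v(p),u(p))$. By Lemma~\ref{torus} their integrals tend to zero. Integrating \eqref{area}, we see that the value of $a_F$ on the level set is $\lim c_n/n^2$. So there is at most one level.

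In both cases $F$ has constant action, and Theorem~\ref{constant} gives $F=\id$.
\end{proof}

The main theorem now follows.

\medskip\noindent
\textbf{Theorem~\ref{main}.} \textit{Let $\G$ be an almost simple group that has a subgroup isomorphic to the three-dimensional integer Heisenberg group. Then every homomorphism $\phi\colon\G\to\Diff_\omega(S)$ has finite image.}

\begin{proof}
By the reduction in the introduction, there are $g,h\in\phi^{-1}(\D')$ that commute with $f=[g,h]$ and such that $f$ has infinite order. Proposition~\ref{commutator} shows that $f^4$ lies in the kernel of $\phi$. The kernel is then an infinite normal subgroup of $\G$, and so has finite index.
\end{proof}

\section{Nilpotent groups}

Proposition~\ref{commutator} also recovers part of Theorem 4.1 of \cite{FH1}, which treats subgroups of $\D$ and bounds the index on the sphere by two.

\begin{cor}
A finitely generated nilpotent subgroup of $\D'$ is abelian if $S\ne S^2$ and virtually abelian if $S=S^2$.
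\end{cor}

\begin{proof}
If $S=S^2$, pass first to a torsion free subgroup of finite index. A nonabelian nilpotent group contains a nontrivial central commutator, and Proposition~\ref{commutator} rules this out.
\end{proof}

\end{document}
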